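\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\TC}{\textsf{TC}}
\newcommand{\NT}{\textsc{Nontrivial TC Subgraph}}
\newcommand{\arc}[1]{\xrightarrow{\;#1\;}}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\prob}[3]{\par\smallskip\noindent\textsc{#1}:\par
\noindent\textbf{Input:} #2\par\noindent\textbf{Question:} #3\par\smallskip}

\title{A Short Proof of the Hardness of Finding\\ Temporally Connected Subgraphs of Any Size}
\author{Claude}
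\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal graph, each edge is available only at specified times, and a path must use its edges in chronological order. Casteigts, Komusiewicz, and Morawietz recently proved that it is \NP-hard to decide whether a temporal graph has any nontrivial temporally connected subgraph. They give three reductions: one for directed graphs, and two for undirected graphs that rest on a 20-vertex gadget and long case analyses.

We give a short, self-contained proof of all three results. A small reduction settles the directed case. A general transformation, which subdivides every arc and adds four vertices, then settles both undirected cases at once. The required lifetime drops from $11$ to $8$ in the directed case and from $55$ to $20$ in the strict undirected case. We also recover the known complexity consequences and improve one of them: under the Exponential Time Hypothesis, there is no $2^{o(n)}$-time algorithm in the non-strict undirected setting. This answers a question of the same authors.
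\end{abstract}

\section{Introduction}

A \emph{temporal graph} $\G$ is a finite directed or undirected graph, its \emph{underlying graph}, in which each edge carries a finite nonempty set of positive integer \emph{labels}. Its \emph{lifetime} is the largest label in use. A \emph{temporal path} is a path with a choice of one label per edge such that the chosen labels never decrease. If every vertex has a temporal path to every other vertex, then $\G$ is \emph{temporally connected} (\TC). A vertex set $S$ for which the induced subgraph $\G[S]$ is \TC{} is a closed temporally connected component, or \emph{closed tcc}. No maximality is required.

These definitions come in several variants~\cite{CCS24,D25}. In the \emph{strict} setting, the labels along a temporal path must increase. A temporal graph is \emph{simple} if each edge has exactly one label. It is \emph{proper} if edges with a common endpoint have no common label or, in the directed case, if no label both enters and leaves the same vertex. Graphs that are simple and proper are called \emph{happy}. All their temporal paths are strict, so hardness on happy graphs applies to every variant.

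Bhadra and Ferreira~\cite{BF03} proved that finding a closed tcc of prescribed size is \NP-hard, and Casteigts, Corsini, and Sarkar~\cite{CCS24} extended this to happy graphs. Lopes Costa et al.~\cite{CLMS24} studied the parameterized complexity of the problem and showed that testing a closed tcc for maximality is \textsf{coNP}-hard.

Casteigts, Komusiewicz, and Morawietz~\cite{CKM26} then showed that the problem stays hard when no size is prescribed. Theirs is the only earlier proof we know of. It treats three settings by three separate reductions. The two undirected ones use many copies of a 20-vertex graph of girth five. Their analysis combines tabulated extremal numbers for such graphs, an edge bound from gossip theory, and a separate case distinction for each setting.

\subsection{Our contributions}

Call a closed tcc \emph{nontrivial} if it has at least two vertices in the directed case, or at least three in the undirected case.

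\prob{Nontrivial TC Subgraph}{A temporal graph $\G$.}{Is there a nontrivial closed tcc in $\G$?}

We give a simpler proof of the three main theorems of~\cite{CKM26}, with better constants.

\begin{theorem}\label{thm:dir}
For every $L\ge 8$, \NT{} is \NP-hard on happy directed temporal graphs of lifetime $L$.
\end{theorem}

\begin{theorem}\label{thm:happy}
On undirected temporal graphs, \NT{} is \NP-hard even when the input is happy.
\end{theorem}

\begin{theorem}\label{thm:strict}
For every $L\ge 20$, \NT{} is \NP-hard in the strict setting on simple undirected temporal graphs of lifetime $L$.
\end{theorem}

The corresponding bounds in~\cite{CKM26} are $L\ge 11$ and $L\ge 55$. As noted there, an algorithm from~\cite{CLMS24} solves the problem of Theorem~\ref{thm:happy} in polynomial time for every fixed lifetime.

The five complexity implications listed in~\cite{CKM26} also follow from our constructions. In each of the three settings, with $n$ the number of vertices:
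\begin{enumerate}
\item\label{imp:exact} Finding a closed tcc of size exactly $k$ is \textsf{W[1]}-hard for the parameter $k$.
\item\label{imp:max} It is \textsf{coNP}-hard to test whether a given vertex (directed case) or edge (undirected case) is an inclusion-maximal closed tcc.
\item\label{imp:eth} Under the Exponential Time Hypothesis (ETH), \NT{} has no $2^{o(n)}$-time algorithm.
\item\label{imp:count} This remains true if yes-instances are promised to have $2^{\Omega(n)}$ maximal closed tccs. For some $c>0$, approximating their number within a factor of $2^{cn}$ is \NP-hard.
\item\label{imp:approx} For every fixed $0<\epsilon<1$, it is \NP-hard to approximate the largest size of a closed tcc within a factor of $(1-\epsilon)n$ (directed case) or $(1-\epsilon)n/2$ (undirected case).
\end{enumerate}
For happy undirected graphs, Implications~\ref{imp:eth} and~\ref{imp:count} were known only with $\sqrt n$ in place of $n$. The conclusion of~\cite{CKM26} asks whether a $2^{\Oh(\sqrt n)}$-time algorithm exists in the non-strict undirected setting. Under ETH, the answer is no.

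\subsection{Technical overview}

We reduce from the following problem.

\prob{Multicolored Biclique (MCB)}{Pairwise disjoint nonempty sets $X_1,\dots,X_k,Y_1,\dots,Y_k$, called \emph{classes}, and a set $E\subseteq X\times Y$ of \emph{compatible} pairs, where $X=\bigcup_i X_i$ and $Y=\bigcup_i Y_i$.}{Can one choose $x_i\in X_i$ and $y_i\in Y_i$ for all $i$ so that $(x_i,y_j)\in E$ for all $i,j$?}

MCB inherits \NP-hardness, and \textsf{W[1]}-hardness for $k$, from \textsc{Multicolored Clique}~\cite{C15}, which asks for a $k$-clique in a graph partitioned into independent sets $V_1,\dots,V_k$. Indeed, let $X_i$ and $Y_i$ be copies of $V_i$, and make two vertices compatible if their originals are equal or adjacent. A solution must then pick the same original in $X_i$ and $Y_i$, so solutions correspond to $k$-cliques. We may assume that $Y_1,\dots,Y_4$ are singletons, by adding on each side four singleton classes that are compatible with the whole other side.

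The directed reduction (Section~\ref{sec:dir}) has one vertex $p$ that lies on every cycle. Paths to and from $p$ force a nontrivial closed tcc to meet every class. They also connect all ordered pairs except those in $X\times Y$, which need a direct arc.

For undirected graphs (Section~\ref{sec:undir}), we do not reduce from MCB again. We replace each arc by two edges with increasing labels, and connect the subdivision vertices to the rest through four hubs. The original vertices gain no reachability among themselves, even if ties between labels are broken arbitrarily. It then remains to exclude closed tccs with at most one original vertex, and these turn out to induce trees. Sections~\ref{sec:dir} and~\ref{sec:undir} form the complete proof of the three theorems. Section~\ref{sec:imp} derives the implications.

Several ingredients are borrowed. From~\cite{CKM26} we take the division into selection and validation, the idea of forcing a selection by alternating paths to and from a fixed vertex, and the idea of giving auxiliary vertices one early and one late connection to special vertices. The vertex $p$ is a partial version of the pivots of~\cite{CPS21}. Subdividing with increasing labels is the basis of the semaphore technique~\cite{BF03,CCS24}. What is new is the smaller directed construction, and the placement of the hubs that makes the passage to undirected graphs independent of it.

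\runin{Conventions.}
All temporal graphs below are simple, and all temporal paths are strict. We concatenate paths freely, since a walk with increasing labels contains a temporal path with the same ends. We write $u\arc{\tau}v$ for an arc $(u,v)$ with label $\tau$.

\section{Hardness on Happy Directed Temporal Graphs}\label{sec:dir}

Given an instance of MCB, we build a directed temporal graph $\D$ on the vertex set
\[
X\cup Y\cup\{p\}\cup\{a_i,b_i \mid 1\le i\le k\}.
\]
Indices are taken modulo $k$.

\runin{Selection arcs.}
For every $i$, every $y\in Y_i$, and every $x\in X_i$, the graph contains the arcs
\[
b_i\arc{1}y\arc{2}a_i\arc{3}p\arc{4}y
\qquad\text{and}\qquad
x\arc{5}p\arc{6}b_{i+1}\arc{7}x\arc{8}a_i .
\]

\runin{Validation arcs.}
For every $(x,y)\in E$, it contains the arc $x\arc{4}y$.

\medskip
Table~\ref{tab:dir} lists the arcs at each vertex. It shows that $\D$ is happy and has lifetime $8$.

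\begin{table}[ht]
\centering
\caption{The arcs of $\D$, with labels in parentheses.}\label{tab:dir}
\smallskip
\begin{tabular}{l|l|l}
vertex & arcs from & arcs to\\\hline
$p$ & all $a_i$ (3), $X$ (5) & $Y$ (4), all $b_i$ (6)\\
$b_i$ & $p$ (6) & $Y_i$ (1), $X_{i-1}$ (7)\\
$x\in X_i$ & $b_{i+1}$ (7) & compatible $y$ (4), $p$ (5), $a_i$ (8)\\
$y\in Y_i$ & $b_i$ (1), $p$ (4), compatible $x$ (4) & $a_i$ (2)\\
$a_i$ & $Y_i$ (2), $X_i$ (8) & $p$ (3)
\end{tabular}
\end{table}

\begin{claim}\label{cl:paths}
The following hold in $\D$.
\begin{enumerate}
\item[(a)] Every temporal path from $b_i$ to $p$ visits $Y_i$ and $a_i$.
\item[(b)] Every temporal path from $p$ to $a_i$ visits $b_{i+1}$ and $X_i$.
\item[(c)] If there is a temporal path from $x\in X$ to $y\in Y$, then $(x,y)\in E$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The last label is at most $5$, so the first arc has label $1$ and enters $Y_i$. The only arc leaving a vertex of $Y_i$ goes to $a_i$.

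(b) The first label is at least $4$, so the last arc has label $8$ and comes from $X_i$. The only arc entering a vertex of $X_i$ comes from $b_{i+1}$.

(c) The first label is at least $4$ and the last is at most $4$, so the path is a single validation arc.
\end{proof}

\runin{A solution implies a nontrivial closed tcc.}

\begin{lemma}\label{lem:dirforward}
If $x_1,\dots,x_k,y_1,\dots,y_k$ is a solution, then $T=\{p\}\cup\{a_i,b_i,x_i,y_i\mid 1\le i\le k\}$ is a closed tcc of $\D$.
\end{lemma}
\begin{proof}
Within $\D[T]$, every vertex outside $X$ reaches $p$ by time $3$, along a path $(b_i,y_i,a_i,p)$, and every $x_i$ reaches $p$ at time $5$. Conversely, $p$ reaches every $y_i$ at time $4$, and it reaches every vertex outside $Y$ by leaving at time $6$, along a path $(p,b_{i+1},x_i,a_i)$. Hence $u$ reaches $v$ through $p$ unless $u\in X$ and $v\in Y$. In that case $(u,v)$ is a validation arc.
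\end{proof}

\runin{A nontrivial closed tcc implies a solution.}

\begin{lemma}\label{lem:dirback}
Every nontrivial closed tcc $T$ of $\D$ contains a solution.
\end{lemma}
\begin{proof}
The underlying graph of $\D[T]$ is strongly connected and has at least two vertices, so it has a directed cycle. All arcs not incident with $p$ go forward in the order $\{b_1,\dots,b_k\}$, $X$, $Y$, $\{a_1,\dots,a_k\}$. Thus $p\in T$. An in-neighbor of $p$ in $T$ is either some $a_i$ or some $x\in X_i$. In the second case, $T$ also contains $b_{i+1}$, the only in-neighbor of $x$. So $T$ contains some $a_i$ or some $b_i$.

By Claim~\ref{cl:paths}(a), if $b_i\in T$, then $T$ meets $Y_i$ and contains $a_i$. By Claim~\ref{cl:paths}(b), if $a_i\in T$, then $T$ meets $X_i$ and contains $b_{i+1}$. Going once around the indices shows that $T$ meets every class. By Claim~\ref{cl:paths}(c), any choice of one vertex of $T$ per class is a solution.
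\end{proof}

The two lemmas prove Theorem~\ref{thm:dir} for $L=8$. For larger $L$, add $L-8$ to every label.

\section{Hardness on Undirected Temporal Graphs}\label{sec:undir}

Until Section~\ref{sec:apply}, let $\D$ be \emph{any} simple directed temporal graph with labels in $\{1,\dots,\ell\}$. We assume only that we are given an \emph{induced matching} of four arcs $e_j=(s_j,t_j)$, $1\le j\le 4$. This means that these arcs are pairwise vertex-disjoint and no arc of $\D$ shares vertices with two of them.

\subsection{Construction}

The undirected temporal graph $\U$ has three kinds of vertices: the vertices of $\D$, called \emph{terminals}; a \emph{connector} $c_e$ for each arc $e$ of $\D$; and four \emph{hubs} $h_1,\dots,h_4$. Its edges are given in Table~\ref{tab:undir}. Each connector subdivides its arc, and the hub $h_j$ subdivides an extra copy of $e_j$. Moreover, each connector is joined to one hub at the first time step and to another hub at the last.

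\begin{table}[ht]
\centering
\caption{The edges of $\U$. Here $j$ ranges over $1,\dots,4$, and $e=(u,v)$ ranges over the arcs of $\D$, with $\tau$ the label of $e$.}\label{tab:undir}
\smallskip
\begin{tabular}{l|l}
label & edge\\\hline
$1$ & $\{c_e,h_1\}$ if $e$ shares no vertex with $e_1$, and $\{c_e,h_2\}$ otherwise\\
$2$ & $\{s_j,h_j\}$\\
$2\tau+1$ & $\{u,c_e\}$\\
$2\tau+2$ & $\{c_e,v\}$\\
$2\ell+3$ & $\{h_j,t_j\}$\\
$2\ell+4$ & $\{c_e,h_3\}$ if $e$ shares no vertex with $e_3$, and $\{c_e,h_4\}$ otherwise
\end{tabular}
\end{table}

No edge joins two vertices of the same kind. The reason for using two hubs at each end of the lifetime is the second part of the next observation.

\begin{observation}\label{obs:hub}
Each terminal is adjacent to at most one hub. If a terminal and a hub are adjacent, then no connector is adjacent to both.
\end{observation}
\begin{proof}
The first part holds because $e_1,\dots,e_4$ are disjoint. An arc that meets $e_1$ misses $e_2$, and an arc that meets $e_3$ misses $e_4$. So $c_e$ is adjacent to $h_j$ only if $e$ contains neither $s_j$ nor $t_j$.
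\end{proof}

A \emph{refinement} of $\U$ is a simple temporal graph $\U'$ with the same underlying graph that preserves every strict inequality between the labels of two edges. It may break some, all, or none of the ties. Fix a refinement $\U'$. In the next two subsections, ``label'' and ``time'' always refer to $\U$. The definition gives two facts:
\begin{enumerate}
\item[(R1)] A path whose labels increase is a temporal path of $\U'$.
\item[(R2)] The labels along a temporal path of $\U'$ never decrease.
\end{enumerate}

\subsection{A closed tcc in $\D$ implies a closed tcc in $\U'$}

\begin{lemma}\label{lem:forward}
Let $T$ be a closed tcc of $\D$ that contains the ends of $e_1,\dots,e_4$. Let $S$ consist of $T$, the four hubs, and any set of connectors that includes those of the arcs of $\D[T]$. Then $S$ is a closed tcc of $\U'$.
\end{lemma}
\begin{proof}
Within $\U[S]$, every hub and every connector reaches some $s_j\in T$ by time $2$. Likewise, each of them is reached from some $t_j\in T$ by a path that starts at time $2\ell+3$. Any vertex of $T$ reaches any other by a subdivided temporal path of $\D[T]$, whose labels increase and lie between $3$ and $2\ell+2$. Concatenating at most three such paths and using (R1) connects every ordered pair in $S$.
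\end{proof}

\subsection{A nontrivial closed tcc in $\U'$ implies one in $\D$}

Let $S$ be a nontrivial closed tcc of $\U'$, and let $T$ be the set of terminals in $S$.

\begin{lemma}\label{lem:two}
$|T|\ge 2$.
\end{lemma}
\begin{proof}
Suppose that $|T|\le 1$. We show that the underlying graph of $\U'[S]$, which is connected, is a tree. This is a contradiction: a tree with at least three vertices contains a path of two edges, this is the only path between its ends, and it cannot be a temporal path in both directions.

First suppose that some hub $h\in S$ has no neighbor in $T$. If $h\in\{h_1,h_2\}$, then all edges at $h$ within $S$ have label $1$. By (R2), every vertex of $S$ reaches $h$ using only edges of label $1$. These edges form two disjoint stars with centers $h_1$ and $h_2$. Hence $S$ consists of $h$ and connectors, and it induces a star. If $h\in\{h_3,h_4\}$, the same argument applies to paths leaving $h$ and the label $2\ell+4$.

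Otherwise, every hub in $S$ has a neighbor in $T$. By Observation~\ref{obs:hub}, $S$ then contains at most one hub, and each connector has at most one neighbor in $S$. So no cycle within $S$ uses a connector. At most two vertices of $S$ are not connectors, so there is no cycle at all.
\end{proof}

\begin{lemma}\label{lem:back}
$T$ is a nontrivial closed tcc of $\D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, it suffices to turn a temporal path $P$ of $\U'[S]$ between two terminals into a temporal path of $\D[T]$ with the same ends.

No edge at a terminal has label $1$ or $2\ell+4$, so by (R2) no edge of $P$ does. Apart from edges with these labels, each connector or hub has just two edges: one to the tail of its arc, and one with a larger label to the head. Therefore $P$ splits into \emph{steps} of two edges, each leading from the tail to the head of an arc of $\D[T]$.

Every step starts with a label of at most $2\ell+1$ and ends with a label of at least $4$. A step through a hub has labels $2$ and $2\ell+3$, so no step can precede or follow it. In that case $P$ corresponds to a single arc, and we are done. Otherwise all steps pass through connectors. If two consecutive steps correspond to arcs with labels $\tau$ and $\tau'$ in $\D$, then (R2) gives $2\tau+2\le 2\tau'+1$, that is, $\tau<\tau'$. So the arcs form a temporal path of $\D[T]$.
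\end{proof}

\subsection{Proof of Theorems~\ref{thm:happy} and~\ref{thm:strict}}\label{sec:apply}

Let $\D$ be the graph of Section~\ref{sec:dir}, so that $\ell=8$. For $1\le j\le 4$, let $e_j=(y_j,a_j)$, where $y_j$ is the only vertex of $Y_j$. The only arcs within $Y\cup\{a_1,\dots,a_k\}$ go from a class $Y_i$ to $a_i$, so $e_1,\dots,e_4$ form an induced matching. Their ends belong to the closed tcc of Lemma~\ref{lem:dirforward}.

Let $\U'$ be any refinement of $\U$. If the MCB instance has a solution, then $\U'$ has a nontrivial closed tcc by Lemmas~\ref{lem:dirforward} and~\ref{lem:forward}. The converse holds by Lemmas~\ref{lem:back} and~\ref{lem:dirback}.

For Theorem~\ref{thm:strict}, note that $\U$ has lifetime $2\cdot 8+4=20$, and obtain $\U'$ by adding $L-20$ to every label. For Theorem~\ref{thm:happy}, sort the edges of $\U$ by label, breaking ties arbitrarily, and relabel each edge with its position. All labels of this refinement are distinct, so it is happy. \qed

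\section{Implications}\label{sec:imp}

\runin{Exact size and maximality (Implications~\ref{imp:exact} and~\ref{imp:max}).}
The set $T$ of Lemma~\ref{lem:dirforward} has $4k+1$ vertices and induces $k^2+8k$ arcs. By Lemma~\ref{lem:forward}, a yes-instance thus also gives a closed tcc of size exactly $k^2+12k+5$ in $\U'$. A no-instance gives only trivial closed tccs in both graphs. This proves Implication~\ref{imp:exact}. For the same reason, $\{p\}$ is maximal in $\D$, and $\{s_1,h_1\}$ is maximal in $\U'$, exactly for no-instances. This proves Implication~\ref{imp:max}.

\runin{Approximation (Implication~\ref{imp:approx}).}
A \emph{relay} is a new vertex $r$ of $\D$ with the arcs $b_1\arc{7}r\arc{2}a_1$. Adding relays keeps $\D$ happy and creates no cycle that avoids $p$. The proofs of Claim~\ref{cl:paths} and Lemma~\ref{lem:dirback} still apply, and the matching stays induced. A relay reaches $p$ at time $3$ and is reached from $p$ by leaving at time $6$, so all relays can be added to the closed tcc of Lemma~\ref{lem:dirforward}.

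In a yes-instance, both $\D$ and $\U'$ now have a closed tcc that omits only the unchosen vertices of $X\cup Y$. With at least $|X\cup Y|/\epsilon$ relays, its size exceeds $(1-\epsilon)n$. In a no-instance, the largest size is $1$ in $\D$ and $2$ in $\U'$.

\runin{The ETH bound (Implication~\ref{imp:eth}).}
Under ETH, satisfiability of 3-CNF formulas with $N$ variables and $M$ clauses cannot be decided in $2^{o(N+M)}$ time~\cite{IPZ01}. Since $\U'$ has a vertex for each arc of $\D$, we need a version of $\D$ with $\Oh(N+M)$ arcs.

For each variable, create a class of $X$ with one vertex for each of its two literals. For each clause, create a class of $Y$ with one vertex for each of its literals. The \emph{key} of a vertex of $X$ is its literal, and the key of a vertex of $Y$ is the negation of its literal. Add singleton classes with fresh keys so that both sides have the same number of classes and $Y_1,\dots,Y_4$ are singletons. Declare $x$ and $y$ compatible if their keys differ. A solution then amounts to a truth assignment and a true literal in each clause.

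Encode the keys as distinct pairs $(\kappa_1,\kappa_2)\in\{1,\dots,q\}^2$, where $q=\Oh(\sqrt{N+M})$. Splitting an index into two coordinates is a standard device for rectifier networks (see~\cite{JS13} for this model). Delete the validation arcs. For $d\in\{1,2\}$ and $1\le m\le q$, add relays $r_{d,m}$ and $r'_{d,m}$, and add the arcs
\[
x\arc{3}r_{d,\kappa_d(x)}\quad(x\in X),\qquad
r_{d,m}\arc{4}r'_{d,m'}\quad(m\ne m'),\qquad
r'_{d,\kappa_d(y)}\arc{5}y\quad(y\in Y).
\]
The graph is still happy, has lifetime $8$, has no cycle that avoids $p$, and keeps its induced matching. The proofs of Claim~\ref{cl:paths}(a) and~(b) are unchanged.

A temporal path from $x$ to $y$ ends with a label of at most $5$, so it cannot start with the arc to $p$ or to some $a_i$. It must therefore consist of three new arcs, with labels $3,4,5$. Such a path exists exactly when the two keys differ in some coordinate. Hence Claim~\ref{cl:paths}(c) and Lemma~\ref{lem:dirback} hold. Lemma~\ref{lem:dirforward} holds with all relays added to $T$, as these paths replace the validation arcs. Now $\D$ has $\Oh(N+M)$ vertices and arcs, so $\U'$ has $\Oh(N+M)$ vertices.

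\runin{Counting (Implication~\ref{imp:count}).}
Before this last reduction, add $N+M$ new variables $z$, each with the clause $z\vee\neg z$. If the formula is satisfiable, then each of the $2^{N+M}$ assignments to the new variables extends to a solution, and hence gives a closed tcc. If two of these solutions differ on $z$, then one contains the vertex of $X$ for $z$ and the other contains the vertex of $Y$ for $\neg z$. These vertices have the same key. By Claim~\ref{cl:paths}(c) and Lemma~\ref{lem:back}, no closed tcc of $\D$ or $\U'$ contains both. So yes-instances have at least $2^{N+M}=2^{\Omega(n)}$ maximal closed tccs, whereas no-instances have at most $n^2$.

\section{Conclusion}

The hardness of \NT{} in all three settings follows from one directed reduction and one transformation to undirected graphs. Under ETH, the same constructions show that trying all vertex subsets is optimal in each setting, up to a constant factor in the exponent. We leave two questions open.
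\begin{itemize}
\item What is the smallest lifetime for which the problem is hard on happy directed graphs, and on simple undirected graphs in the strict setting?
\item Is the problem fixed-parameter tractable for the maximum degree or the treewidth, as asked in~\cite{CKM26}? Neither parameter is bounded in our constructions.
\end{itemize}

\end{document}
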